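\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exend}{\hfill $\Diamond$}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

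\title[Random substitutions and periodic approximants]
{Diffraction of compatible random substitutions\\[2mm]
via periodic approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Baake, Spindeler and Strungaru, the diffraction of
  almost every random Fibonacci tiling consists of Bragg peaks and an
  absolutely continuous background, both given in closed form. We
  present a short and elementary proof. It rests on the observation
  that one discrete Wronskian determines the mean diffraction of the
  periodic approximants exactly, in a form where the limit can be
  taken term by term. The random noble means and period doubling
  chains are covered as well, for all probabilities and all complex
  weights.
\end{abstract}

\maketitle

\section{Introduction}

Random substitutions generate structures in which positive entropy
coexists with a dense set of Bragg peaks. The basic example is due to
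Godr\`eche and Luck \cite{GL}, who chose between the two Fibonacci
rules independently at every letter. They split the scattered
intensity into the contributions of the mean and of the variance of an
exponential sum, and predicted a pure point and an absolutely
continuous component. The variance was analysed further by Moll
\cite{Moll}, while Spindeler \cite{Spi} used exponential sums to
exclude Bragg peaks outside the Fourier module.

The remaining difficulty was to show that the mean produces no
singular continuous component. This was achieved by Baake, Spindeler
and Strungaru, who determined the entire diffraction measure
\cite[Thm.~3.19]{BSS} and extended the result to the random noble
means and period doubling chains \cite[Thms.~4.4 and 6.10]{BSS}. Their
proof constructs limiting occupation probabilities, lifts them to the
internal space of a cut and project scheme, and identifies them with
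the density of a self-similar measure. Once this density is shown to
be continuous, the diffraction theorem for weighted model sets
applies. Later work on the subject includes an orthogonal splitting of
Dirac combs \cite{BS}, renormalisation techniques \cite{Goh}, and a
general theory of the measures in internal space \cite{GMRS}.

Our aim is to prove all three theorems without any of these tools. We
repeat an inflation patch periodically, so that its exponential sum is
only needed on the reciprocal lattice of the period. On this lattice,
its mean is, in modulus, an explicit product divided by a sine.
Euler's expansion of $1/\sin^2$ then gives a sum that is already
indexed by the Fourier module; see Eq.~\eqref{eq:exact}. A single
limit delivers the spectral type, the positions of the peaks and their
intensities. Apart from Euler's formula, we use Poisson summation for
$\ZZ$ and Birkhoff's ergodic theorem. In particular, we assume neither
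the pure point diffraction of the deterministic chains nor a relation
between intensities and Fourier--Bohr coefficients.

Several ingredients are known. The concatenation rule and the
splitting into mean and variance come from \cite{GL}. The product just
mentioned is the one that drives the variance in \cite{GL,Moll}; see
also \cite[Rem.~3.20]{BSS}. Periodic approximants are a customary
device for deterministic chains; compare \cite[App.~A]{VMG}. What
appears to be new is that the same product gives the exact formula
\eqref{eq:exact} for the contribution of the \emph{mean}.

\smallskip

Section~\ref{sec:approx} fixes the setting and introduces the
approximants. The random Fibonacci tiling is treated in
Section~\ref{sec:fibo}. Only one lemma has to be replaced for the
noble means family in Section~\ref{sec:noble}, and the period doubling
chain follows in Section~\ref{sec:pd}. After a short outlook, an
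appendix supplies a proof of the one standard property of the patch
frequency measure that we need.

\section{Random inflations and periodic approximants}\label{sec:approx}

\subsection{Tiling picture}
All our examples are of the form
\[
   \zeta \colon \quad a \mapsto a^{i} b\, a^{m-i}
   \;\text{ with probability $p_i$} \quad (0\leqslant i\leqslant m),
   \qquad b \mapsto a^d ,
\]
where the choices are independent for all letters and all steps. Some
of the $p_i$ may vanish. Let $\lambda>\sigma$ be the roots of
$x^2=mx+d$, and put $s=\lambda-\sigma$. We consider two cases.
\begin{itemize}
\item \emph{Noble means.} Here, $m\in\NN$ and $d=1$, so
  $\sigma=-1/\lambda$ and $s=\sqrt{m^2+4}$. The letters $a$ and $b$
  are tiles of lengths $\lambda$ and $1$, and we set
  $W_n=\zeta^n(b)$. The \emph{Fibonacci} case is $m=1$.
\item \emph{Period doubling.} Here, $m=1$ and $d=2$, so $\lambda=2$,
  $\sigma=-1$ and $s=3$. Both tiles have length $1$, and we set
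  $W_n=\zeta^n(a)$.
\end{itemize}
In both cases, the random patch $W_n$ has length $\lambda^n$. For
$n\geqslant 1$, conditioning on the first random choice shows that
$W_{n+1}$ is distributed as a concatenation of $m$ copies of $W_n$ and
$d$ copies of $W_{n-1}$. With probability $p_i$, the latter are
inserted after $i$ of the former. All copies are independent of each
other and of $i$. This \emph{concatenation rule} leads to recursions
of the following type.

\begin{fact}\label{fact:rec}
  Let\/ $x_{n+1}=m x_n+d x_{n-1}+c_n$ for\/ $n\geqslant 1$, where\/
  $|x_0|$, $|x_1|$ and all\/ $|c_n|$ are at most\/ $C$. Then,
\[
   \frac{x_n}{\lambda^n} \, = \, \frac{1}{s}\Bigl( x_1-\sigma x_0
   +\sum_{\ell=1}^{\infty}\frac{c_\ell}{\lambda^{\ell}}\Bigr)
   + \cO\bigl(C n\lambda^{-n}\bigr),
\]
  with an implied constant that only depends on\/ $m$ and\/ $d$.
\end{fact}

\begin{proof}
  Iterating $x_{n+1}-\sigma x_n=\lambda(x_n-\sigma x_{n-1})+c_n$ gives
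\[
   x_{n+1}-\sigma x_n \, = \, \lambda^n\Bigl(x_1-\sigma x_0+
   \sum_{\ell=1}^{n}\lambda^{-\ell}c_\ell\Bigr).
\]
  The same step with $\lambda$ and $\sigma$ interchanged gives
  $x_{n+1}-\lambda x_n=\cO(Cn)$, because $|\sigma|\leqslant 1$. The
  difference of the two expressions is $s x_n$.
\end{proof}

Write $|v|$ for the number of letters of a word $v$, and $|v|_w$ for
the number of occurrences of $w$ in $v$. The \emph{patch frequency
measure} $\nu$ is the translation invariant probability measure on
tilings under which each word $w$ occurs, on average,
\begin{equation}\label{eq:freq}
   f(w) \, = \lim_{n\to\infty} \lambda^{-n}\, \EE\, |W_n|_w
\end{equation}
times per unit length. This agrees with the definition via
Perron--Frobenius eigenvectors; see \cite[Sec.~3]{GS}. Call a tiling
\emph{generic} if every word $w$ has frequency $f(w)$ in it, per unit
length and along the intervals $[-r,r]$. Since $\nu$ is ergodic
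\cite{GS}, almost every tiling is generic; see the Appendix for a
direct proof. Our results will hold for every generic tiling.

\subsection{Approximation of the diffraction measure}
Fix weights $u_a,u_b\in\CC$. The Dirac comb $\omega$ of a tiling has
mass $u_\alpha$ at the left endpoint of each tile of type $\alpha$.
Its \emph{autocorrelation} is the vague limit
$\gamma=\lim_{r\to\infty}\frac{1}{2r}\,\omega_r*\widetilde{\omega_r}$,
where $\omega_r$ is the restriction to $[-r,r]$ and the tilde denotes
reflection combined with complex conjugation. The \emph{diffraction
measure} is the Fourier transform $\widehat{\gamma}$, taken with the
kernel $\ee^{-2\pi\ii kx}$; see \cite{BG} for background.

Let $\cM_n$ be the Dirac comb of the patch $W_n$, placed on
$[0,\lambda^n)$. We need the following functions of $k\in\RR$,
\[
   \cX_n=\widehat{\cM_n}\, ,\qquad E_n=\EE(\cX_n)\, ,\qquad
   V_n=\EE\,|\cX_n-E_n|^2 ,\qquad z_n=\ee^{-2\pi\ii\lambda^n k}.
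\]

\begin{lemma}\label{lem:approx}
  Assume that\/ $\lambda^{-n}V_n$ converges uniformly to a function\/
  $\phi$. Then, the autocorrelation of any generic tiling exists and,
  for all\/ $g\in C^{\infty}_{\mathsf{c}}(\RR)$, satisfies
\[
   \widehat{\gamma}(g) \, = \lim_{n\to\infty} S_n(g)
   +\int_{\RR}\phi(k)\, g(k)\dd k\, , \quad\text{where}\quad
   S_n(g) \, := \sum_{k\in\lambda^{-n}\ZZ}
   \frac{|E_n(k)|^2}{\lambda^{2n}}\, g(k) .
\]
\end{lemma}

\begin{proof}
  Any tiling in which all words have frequencies possesses an
  autocorrelation, namely $\sum_t\eta(t)\,\delta_t$ with
  $\eta(-t)=\overline{\eta(t)}$ and
\[
   \eta(t) \, = \sum_{w} \overline{u_{w_0}}\, u_{w_r}
   \operatorname{freq}(w) \qquad (t\geqslant 0).
\]
  Here, $w=w_0\cdots w_r$ runs through the finitely many words whose
  first and last tiles have their left endpoints at distance $t$. All
  these measures are supported in one locally finite set. As no tile
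  is shorter than $1$, their total variation on any interval $[x,x+1)$
  is at most $\max_\alpha|u_\alpha|^2$.

  Let $\gamma_n$ be the autocorrelation of the periodic repetition of
  $W_n$. In this tiling, $w$ has frequency
  $\lambda^{-n}\bigl(|W_n|_w+\cO(|w|)\bigr)$. By Eq.~\eqref{eq:freq},
  $\EE(\gamma_n)\to\gamma$ holds coefficient by coefficient. Due to
  the uniform bound, it also holds in the sense of tempered
  distributions, so the Fourier transforms converge as well. Now,
  $\gamma_n=\lambda^{-n}\cM_n*\widetilde{\cM_n}*\delta_{\lambda^n\ZZ}$,
  and Poisson summation gives
\[
   \EE\bigl(\widehat{\gamma_n}(g)\bigr) \, = \,
   \lambda^{-2n}\!\sum_{k\in\lambda^{-n}\ZZ}\!\EE\,|\cX_n(k)|^2\, g(k)
   \, = \, S_n(g)+\lambda^{-n}\!\sum_{k\in\lambda^{-n}\ZZ}
   \frac{V_n(k)}{\lambda^n}\, g(k) .
\]
  Up to an error that tends to $0$, the last term is a Riemann sum for
  the continuous function $\phi g$.
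\end{proof}

\section{Random Fibonacci tiling}\label{sec:fibo}

Let $m=d=1$, with $a\mapsto ba$ chosen with probability $p$ and
$a\mapsto ab$ with probability $q=1-p$. Then, $\lambda$ is the golden
ratio $\tau$ and $s=\sqrt{5}$. We set
\[
    Q(z) \, = \, p+qz \qquad\text{and}\qquad R(z) \, = \, pq\, ,
\]
and keep the general symbols, so that the argument can be reused in
Section~\ref{sec:noble}.

\subsection{A discrete Wronskian}
We have $E_0=u_b$, $E_1=u_a$ and $V_0=V_1=0$. For $n\geqslant 1$,
define
\begin{equation}\label{eq:D}
   D_n \, = \, (1-z_{n-1})\, E_n-(1-z_n)\, E_{n-1}
   \qquad\text{and}\qquad \Delta_n \, = \, |D_n|^2 .
\end{equation}

\begin{lemma}\label{lem:wronski}
  For all\/ $n\geqslant 1$, one has
\begin{equation}\label{eq:rec}
   D_{n+1} \, = \, -Q(z_n)\, D_n \qquad\text{and}\qquad
   V_{n+1} \, = \, m V_n+V_{n-1}+R(z_n)\,\Delta_n .
\end{equation}
\end{lemma}

\begin{proof}
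  Given the order of the two parts of $W_{n+1}$, the variance of
  $\cX_{n+1}$ is $V_n+V_{n-1}$, while its mean is
  $E_{n-1}+z_{n-1}E_n$ or $E_n+z_nE_{n-1}$. These two values occur
  with probabilities $p$ and $q$, and they differ by $D_n$. The law of
  total variance thus gives the second identity. Moreover,
\[
    E_{n+1} \, = \, (q+p z_{n-1})\, E_n+Q(z_n)\, E_{n-1} .
\]
  Since $z_{n+1}=z_nz_{n-1}$, the sequence $y_n=1-z_n$ obeys the same
  recursion. Therefore,
\[
   D_{n+1} \, = \, y_nE_{n+1}-y_{n+1}E_n \, = \,
   Q(z_n)\,(y_nE_{n-1}-y_{n-1}E_n) \, = \, -Q(z_n)\, D_n . \qedhere
\]
\end{proof}

Consequently,
\begin{equation}\label{eq:prod}
   \Delta_n \, = \, \bigl|(1-z_0)\, u_a-(1-z_1)\, u_b\bigr|^2\,
   \prod_{\ell=1}^{n-1}|Q(z_\ell)|^2 .
\end{equation}
As a function of $k$, the factor $|Q(z_\ell)|^2$ has values in $[0,1]$
and derivative $\cO(\lambda^\ell)$. So, the $\Delta_n$ are uniformly
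bounded, decrease pointwise to a limit $\Delta_\infty$, and satisfy
\begin{equation}\label{eq:lip}
   \Delta_n(0) \, = \, 0 \qquad\text{and}\qquad
   \|\Delta_n'\|_\infty \, = \, \cO(\lambda^n) .
\end{equation}

\subsection{Diffraction: Continuous part}
Fact~\ref{fact:rec}, applied to the second identity in \eqref{eq:rec},
shows that $\lambda^{-n}V_n$ converges uniformly to the bounded
continuous function
\begin{equation}\label{eq:phi}
   \phi \, = \, \frac{1}{s}\sum_{n=1}^{\infty}
   \frac{R(z_n)\,\Delta_n}{\lambda^n}\, .
\end{equation}
Thus, Lemma~\ref{lem:approx} applies, and it remains to find the limit
of $S_n(g)$.

\subsection{Diffraction: Pure point part}
Let $\cF=\ZZ[\lambda]/s$, and let $\star$ denote algebraic conjugation
in the quadratic field $\QQ(\lambda)$, so $\lambda^\star=\sigma$ and
$s^\star=-s$. For $k\in\cF$, define
\begin{equation}\label{eq:I}
   I(k) \, = \, \frac{1}{s^2}\,\biggl|\,
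   u_a\!\int_0^1\!\ee^{2\pi\ii k^\star y}\dd y+
   u_b\!\int_\sigma^0\!\ee^{2\pi\ii k^\star y}\dd y\,\biggr|^2\,
   \prod_{\ell=1}^{\infty}
   \bigl|Q\bigl(\ee^{2\pi\ii\sigma^\ell k^\star}\bigr)\bigr|^2 .
\end{equation}

\begin{prop}\label{prop:pp}
  For all\/ $g\in C^{\infty}_{\mathsf{c}}(\RR)$, one has\/
  $\lim_{n\to\infty}S_n(g)=\sum_{k\in\cF}I(k)\, g(k)$, where the sum
  converges absolutely.
\end{prop}

\begin{proof}
  We begin with an exact formula for $S_n(g)$. At $k=j/\lambda^n$ with
  $0\ne j\in\ZZ$, we have $z_n=1$ and
  $z_{n-1}=\ee^{2\pi\ii j\sigma}\ne1$. Hence, Eq.~\eqref{eq:D} reduces
  to $\Delta_n(k)=4\sin^2(\pi j\sigma)\,|E_n(k)|^2$. Euler's formula
  $\pi^2/\sin^2(\pi x)=\sum_{h\in\ZZ}(h+x)^{-2}$, valid for
  $x\notin\ZZ$, turns this into
\[
   \frac{|E_n(j/\lambda^n)|^2}{\lambda^{2n}} \, = \sum_{h\in\ZZ}
   \frac{\Delta_n(j/\lambda^n)}{\bigl(2\pi\lambda^n(h+j\sigma)\bigr)^2}\, .
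\]
  As $\lambda$ is a unit in $\ZZ[\lambda]$, the map
  $(h,j)\mapsto\kappa=(h+j\lambda)/(s\lambda^n)$ is a bijection from
  $\ZZ^2$ to $\cF$. From $\kappa^\star=-(h+j\sigma)/(s\sigma^n)$, we
  read off
\begin{equation}\label{eq:trace}
   \lambda^n\,|h+j\sigma| \, = \, s\,|\kappa^\star|
   \qquad\text{and}\qquad
   j \, = \, \lambda^n\kappa+\sigma^n\kappa^\star .
\end{equation}
  With $\kappa_n:=\kappa+(\sigma/\lambda)^n\kappa^\star=j/\lambda^n$,
  we thus obtain
\begin{equation}\label{eq:exact}
   S_n(g) \, = \, \frac{|E_n(0)|^2}{\lambda^{2n}}\, g(0)\,+
   \sum_{0\ne\kappa\in\cF}
   \frac{\Delta_n(\kappa_n)}{(2\pi s\kappa^\star)^2}\; g(\kappa_n) .
\end{equation}
  The terms with $j=0\ne h$ could be included because $\Delta_n(0)=0$.

  Next, we let $n\to\infty$ in each term. Since
  $E_{n+1}(0)=mE_n(0)+E_{n-1}(0)$, Fact~\ref{fact:rec} gives
  $|E_n(0)|^2/\lambda^{2n}\to|u_a-\sigma u_b|^2/s^2=I(0)$. For fixed
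  $\kappa\ne0$, we have
  $|\kappa_n-\kappa|=\lambda^{-2n}|\kappa^\star|$, so
  $g(\kappa_n)\to g(\kappa)$ and, by \eqref{eq:lip},
\[
   \Delta_n(\kappa_n) \, = \, \Delta_n(\kappa)+\cO(\lambda^{-n})
   \,\longrightarrow\, \Delta_\infty(\kappa) .
\]
  The second relation in \eqref{eq:trace}, which is valid for every
  $n\geqslant0$, shows that
  $z_\ell(\kappa)=\ee^{2\pi\ii\sigma^\ell\kappa^\star}$ for all
  $\ell\geqslant0$. At $k=\kappa$, the two integrals in \eqref{eq:I}
  are therefore $(z_0-1)/(2\pi\ii\kappa^\star)$ and
  $(1-z_1)/(2\pi\ii\kappa^\star)$. A comparison with \eqref{eq:prod}
  gives $\Delta_\infty(\kappa)/(2\pi s\kappa^\star)^2=I(\kappa)$.

  Finally, we justify the interchange of limit and sum. Let $g$ be
  supported in $[-K,K]$, and admit $n=\infty$ with
  $\kappa_\infty=\kappa$. For $0\ne\kappa\in\cF$, the number
  $s^2\kappa\kappa^\star$ is a non-zero integer, whence
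\[
   |\kappa_n|+|\kappa^\star| \, \geqslant \,
   \max\bigl\{|\kappa|,|\kappa^\star|\bigr\} \, \geqslant \, 1/s .
\]
  As $\kappa\mapsto(\kappa_n,\kappa^\star)$ is additive, these points
  are $1/s$-separated in the $1$-norm of $\RR^2$. Their number in a
  rectangle $[-K,K]\times[r,r+1]$ is thus bounded independently of $r$
  and $n$. For $T\in\NN$, the terms of \eqref{eq:exact} with
  $|\kappa^\star|\geqslant T$ therefore have absolute sum
  $\cO\bigl(\sum_{r\geqslant T}r^{-2}\bigr)=\cO(1/T)$, uniformly in
  $n\leqslant\infty$. All other non-zero terms have $|\kappa^\star|<T$
  and $|\kappa|\leqslant K+T$, and so belong to a finite set that does
  not depend on $n$. Letting first $n\to\infty$ and then $T\to\infty$
  completes the proof.
\end{proof}

Lemma~\ref{lem:approx}, Eq.~\eqref{eq:phi} and
Proposition~\ref{prop:pp} together give the main result.

\begin{theorem}\label{thm:fibo}
  Let\/ $p\in[0,1]$ and\/ $u_a,u_b\in\CC$. Every generic random
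  Fibonacci tiling, and hence\/ $\nu$-almost every one, has the
  diffraction measure
\[
   \widehat{\gamma} \, = \sum_{k\in\ZZ[\tau]/\sqrt5} I(k)\,\delta_k
   \; + \; \phi(k)\dd k\, ,
\]
  with\/ $I(k)$ from Eq.~\eqref{eq:I} and the continuous density
\[
   \phi(k) \, = \, \frac{pq}{\sqrt5}\,
   \bigl|(1-\ee^{-2\pi\ii k})\,u_a-(1-\ee^{-2\pi\ii\tau k})\,u_b\bigr|^2
   \sum_{n=1}^{\infty}\frac{1}{\tau^n}\prod_{\ell=1}^{n-1}
   \bigl|p+q\,\ee^{-2\pi\ii\tau^\ell k}\bigr|^2 .
\]
  In particular, $\widehat{\gamma}$ has no singular continuous part.
  \qed
\end{theorem}

\begin{remark}
  For $u_a=u_b=1$, the integrals in \eqref{eq:I} merge into one over
  an interval of length $1-\sigma=\tau$. With $\sinc(x)=\sin(x)/x$,
  this gives
\[
   I(k) \, = \, \Bigl(\frac{\tau}{\sqrt5}\,\sinc(\pi\tau k^\star)\Bigr)^2
   \prod_{\ell=1}^{\infty}
   \bigl|p+q\,\ee^{2\pi\ii\sigma^\ell k^\star}\bigr|^2 ,
\]
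  while the squared modulus in front of the series for $\phi$ becomes
  $2-2\cos(2\pi k/\tau)$. These are the formulas of
  \cite[Thm.~3.19 and Rem.~3.20]{BSS}. For $pq=0$, we have also
  reproved that the deterministic Fibonacci chain is pure point
  diffractive. \exend
\end{remark}

\section{Random noble means substitutions}\label{sec:noble}

Now, let $d=1$ and $m\in\NN$. If $J$ is a random index with
distribution $(p_0,\ldots,p_m)$, set
\begin{equation}\label{eq:QR}
\begin{split}
   Q(z) \, & = \, \EE\bigl(z^J\bigr) \, = \sum_{i=0}^{m}p_i\, z^i ,\\
   R(z) \, & = \, \Var\Bigl(\,\sum_{r=0}^{J-1}z^r\Bigr) \, =
   \sum_{0\leqslant i<j\leqslant m} p_i\,p_j\,
   \bigl|z^i+\ldots+z^{j-1}\bigr|^2 .
\end{split}
\end{equation}
For $m=1$, these are the previous functions. We keep the definitions
of $D_n$ and $\Delta_n$ from \eqref{eq:D}.

\begin{lemma}\label{lem:noble}
  With these\/ $Q$ and\/ $R$, Eq.~\eqref{eq:rec} holds for every\/
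  $m\in\NN$.
\end{lemma}

\begin{proof}
  Given that $W_{n-1}$ is inserted after $i$ copies of $W_n$, the sum
  $\cX_{n+1}$ has variance $mV_n+V_{n-1}$ and mean
\[
   C_i \, = \, P_i\,E_n+z_n^i\,E_{n-1}\, ,\qquad\text{where}\quad
   P_i \, = \sum_{r=0}^{i-1}z_n^r+z_{n-1}\sum_{r=i}^{m-1}z_n^r .
\]
  Since $C_{i+1}-C_i=z_n^iD_n$, we get $\Var(C_J)=R(z_n)\,\Delta_n$
  and hence the recursion for $V_n$. Moreover,
\[
   P_i\,(1-z_n)+z_n^i\,(1-z_{n-1}) \, = \, 1-z_n^m z_{n-1}
   \, = \, 1-z_{n+1}
\]
  holds for each $i$. So, both $E_n$ and $1-z_n$ solve
  $x_{n+1}=\EE(P_J)\,x_n+Q(z_n)\,x_{n-1}$, and
  $D_{n+1}=-Q(z_n)D_n$ follows as in Lemma~\ref{lem:wronski}.
\end{proof}

The derivation of Eq.~\eqref{eq:phi} and Proposition~\ref{prop:pp}
from \eqref{eq:rec} did not use the value of $m$. Of $Q$ and $R$, it
only used that $Q$ is a polynomial and that, on the unit circle,
$|Q|\leqslant1$ and $R$ is continuous. We have thus proved the
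following.

\begin{theorem}\label{thm:noble}
  Let\/ $m\in\NN$, a probability vector\/ $(p_0,\ldots,p_m)$ and\/
  $u_a,u_b\in\CC$ be arbitrary. Every generic random noble means
  tiling, and hence\/ $\nu$-almost every one, has the diffraction
  measure
\[
   \widehat{\gamma} \, = \sum_{k\in\ZZ[\lambda]/\sqrt{m^2+4}}
   I(k)\,\delta_k \; + \; \phi(k)\dd k\, ,
\]
  where\/ $I$ and\/ $\phi$ are given by Eqs.~\eqref{eq:I} and
  \eqref{eq:phi}, with\/ $\Delta_n$ from \eqref{eq:prod} and\/ $Q,R$
  from \eqref{eq:QR}. \qed
\end{theorem}

\begin{remark}
  For unit weights, the factor in front of the product in \eqref{eq:I}
  is the square of
  $\frac{1-\sigma}{s}\sinc\bigl(\pi(1-\sigma)k^\star\bigr)$, in
  agreement with \cite[Thm.~4.4]{BSS}. The functions $\psi^{(\ell)}$
  of that theorem, which are only described there as continuous and
  uniformly bounded, can be taken as
  $R(z_{\ell-1})\,\Delta_{\ell-1}$. \exend
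\end{remark}

\section{Random period doubling chain}\label{sec:pd}

Here, $a\mapsto ab$ has probability $p$ and $a\mapsto ba$ has
probability $q=1-p$, while $b\mapsto aa$. The calculations below are
essentially those of \cite[Secs.~6.4 and 6.5]{BSS}. In conjunction
with Lemma~\ref{lem:approx}, they also settle the spectral type.

Let $F_n$ be the analogue of $E_n$ for the patch $\zeta^n(b)$. Then,
$E_0=u_a$, $F_0=u_b$ and
\[
   E_{n+1} \, = \, p\,(E_n+z_nF_n)+q\,(F_n+z_nE_n)\, ,\qquad
   F_{n+1} \, = \, (1+z_n)\,E_n .
\]
This time, we put $D_n=E_n-F_n$. Subtraction gives
$D_{n+1}=-(q+pz_n)D_n$, so
\[
   \Delta_n \, := \, |D_n|^2 \, = \, |u_a-u_b|^2\,
   \prod_{\ell=1}^{n}\bigl|q+p\,\ee^{-2^\ell\pi\ii k}\bigr|^2
   \, \leqslant \, |u_a-u_b|^2 .
\]
The two conditional means of $\cX_{n+1}$ differ by $(1-z_n)D_n$. With
$c_n=pq\,|1-z_n|^2\Delta_n$, we thus have $V_0=0$, $V_1=c_0$ and
$V_{n+1}=V_n+2V_{n-1}+c_n$. By Fact~\ref{fact:rec}, $2^{-n}V_n$
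converges uniformly to $\frac13\sum_{n\geqslant0}2^{-n}c_n$, which is
\begin{equation}\label{eq:pd-phi}
   \phi(k) \, = \, \frac{4pq}{3}\sum_{n=1}^{\infty}
   \frac{1-\cos(2^n\pi k)}{2^n}\,\Delta_{n-1}(k) .
\end{equation}

Next, let $k\in\ZZ\bigl[\frac12\bigr]$ have denominator $2^r$ in
lowest terms. It occurs in $S_n(g)$ precisely when $n\geqslant r$. For
such $n$, we have $z_n=1$, so each step doubles $2E_n+F_n$ and changes
the sign of $D_n$. Adding these two quantities yields
\[
   3E_n \, = \, 2^{n-r}\,(2E_r+F_r)+(-1)^{n-r}D_r .
\]
If $r\geqslant1$, then $z_{r-1}=-1$, hence $F_r=0$ and $E_r=D_r$. It
follows that $4^{-n}|E_n(k)|^2=\cO(4^{-r})$, uniformly in $k$ and
$n\geqslant r$, and that this quantity converges to
\begin{equation}\label{eq:pd-I}
   I(k) \, = \, \begin{cases}
   \frac19\,|2u_a+u_b|^2 , & r=0 ,\\[1mm]
   \frac{1}{9\cdot4^{r-1}}\,\Delta_r(k) , & r\geqslant1 .
   \end{cases}
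\end{equation}
An interval $[x,x+1)$ contains at most $2^r$ points with denominator
$2^r$, so dominated convergence gives $S_n(g)\to\sum_kI(k)\,g(k)$.
Lemma~\ref{lem:approx} now implies the following result, which is
\cite[Thm.~6.10]{BSS} when $u_a=1$ and $u_b=0$.

\begin{theorem}\label{thm:pd}
  Let\/ $p\in[0,1]$ and\/ $u_a,u_b\in\CC$. Every generic random period
  doubling tiling, and hence\/ $\nu$-almost every one, has the
  diffraction measure
\[
   \widehat{\gamma} \, = \sum_{k\in\ZZ[1/2]}I(k)\,\delta_k
   \; + \; \phi(k)\dd k\, ,
\]
  with\/ $I$ and\/ $\phi$ from Eqs.~\eqref{eq:pd-I} and
  \eqref{eq:pd-phi}. \qed
\end{theorem}

\section{Outlook}

The argument is short because the means satisfy a recursion of second
order, of which $1-z_n$ is a known solution. For larger alphabets,
Lemma~\ref{lem:approx} should remain useful, but one known solution no
longer reduces the recursion to a product. Also, our method only
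concerns the diffraction measure. For the eigenfunctions and the
Kronecker factor, the geometric description of \cite[Sec.~7]{BSS}
remains the natural tool.

\section*{Appendix}

For completeness, we prove that the limits in Eq.~\eqref{eq:freq}
exist and that $\nu$-almost every tiling is generic. Both statements
are special cases of results by Gohlke and Spindeler \cite{GS}.

Fix a word $w$. By the concatenation rule, $x_n=\EE\,|W_n|_w$
satisfies the recursion of Fact~\ref{fact:rec}, where
$0\leqslant c_n\leqslant(m+d)\,|w|$ accounts for the occurrences
across a junction. So, $f(w)$ exists. Likewise, the deterministic
numbers $|W_n|/\lambda^n$ have a positive limit. The numbers
$\mu(w)=\lim_{n}\EE\,|W_n|_w/|W_n|$ are then the cylinder
probabilities of a shift invariant measure $\mu$ on $\{a,b\}^{\ZZ}$.
Indeed, on words with $r$ letters, they form the limiting law, as
$N\to\infty$, of a window of $r$ letters at a uniformly random
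position in $W_N$. The measure $\nu$ is the normalised suspension of
$\mu$, with the tile lengths as roof function.

Given $\eps>0$, choose $n$ so large that both $B=\zeta^n(a)$ and
$B=\zeta^n(b)$ satisfy
\[
   \bigl|\,\EE\,|B|_w-\mu(w)\,|B|\,\bigr|+|w| \, \leqslant \, \eps\,|B| .
\]
This is possible because each of them is distributed as $W_{n+1}$, as
$W_n$, or as two copies of $W_{n-1}$. Let $L$ be the larger of the two
values of $|B|$. For $N>n$, and conditionally on $W_{N-n}$, the word
$W_N=\zeta^n(W_{N-n})$ consists of independent blocks of these two
kinds, at fixed positions. Let $v$ be a window of $r$ letters at a
given position in $W_N$. All but at most $2L$ of its letters lie in
complete blocks $B$, and at most $|w|$ occurrences of $w$ start in a
given block without ending in it. Hence, $|v|_w-r\mu(w)$ differs by at
most $\eps r+2L$ from $\sum_B\bigl(|B|_w-\EE\,|B|_w\bigr)$. This sum
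has at most $r$ independent, centred terms, each bounded by $L$, so
\[
   \EE\,\Bigl|\frac{|v|_w}{r}-\mu(w)\Bigr| \, \leqslant \,
   \eps+\frac{2L}{r}+\frac{L}{\sqrt r}\, .
\]
After averaging over $W_{N-n}$ and over the position, and letting
$N\to\infty$, the same bound holds under $\mu$. Thus, the ergodic
averages that count $w$ converge in $L^1(\mu)$ to the constant
$\mu(w)$. By Birkhoff's theorem, they do so almost surely, both to the
right and to the left, and simultaneously for the countably many words
$w$. Dividing by the mean tile length turns these frequencies into
$f(w)$, so $\nu$-almost every tiling is generic.

\end{document}
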